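# Levi-flat hypersurfaces in projective spaces of dimension ≥ 3: a short proof of nonexistence

Claude

*Autonomous unpublished manuscript*

The purpose of this note is to give a short proof of the following statement. A hypersurface is always understood to be nonempty, compact, embedded and without boundary.

MAIN THEOREM. *For $n\geq 3$, no real hypersurface $M$ of class $C^2$ in $\mathbf P_n$ is Levi-flat.*

Here Levi-flat means that the Levi form of $M$ vanishes identically, so that $M$ is foliated by complex hypersurfaces. For $M$ of class $C^m$ with $m\ge \frac{3n}{2}+7$ this is the Main Theorem of Siu [Siu]. Our argument also gives his generalization to symmetric spaces.

THEOREM 1. *Let $X$ be an irreducible compact Hermitian symmetric manifold of dimension $n\ge3$. Suppose that its bisectional curvature is $(n-2)$-nondegenerate, that is, for each $(1,0)$-vector $e\neq0$ the null space of $\xi\mapsto R(\xi,\bar\xi,e,\bar e)$ has dimension at most $n-3$. Then no real hypersurface of class $C^2$ in $X$ is Levi-flat.*

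The real-analytic case of the Main Theorem is due to Lins Neto [LN]. Siu's method was varied and extended in [C-S-W], [C-S], [I-M] and [B-I]; see [Sh] for a survey. Cao and Shaw [C-S] treat even Lipschitz hypersurfaces, which we do not. The proofs known to us in the differentiable case all solve a $\bar\partial$-equation on the complement of $M$, and their difficulty lies in controlling the solution up to $M$. The proof below needs no extension of forms, no complete metric and no boundary estimate. Its analysis consists of one orthogonal projection on $M$, Nakano's identity, and interior elliptic regularity on the leaves.

As in [Siu], we aim at a contradiction with the maximum principle. The normal bundle of the leaves provides local functions $\varphi_\alpha$ on $M$ which are strictly plurisubharmonic along the leaves. We want to add to each a function $F_\alpha$ of the transverse coordinate so that the sums agree on overlaps. The main idea is to solve for $dF_\alpha$ instead of $F_\alpha$, which has two advantages. First, $dF_\alpha$ takes values in the conormal bundle, which is negative, so that Nakano's vanishing argument applies on $M$ itself. Second, a solution in $L^2$ suffices, because an $L^2$ function of one real variable has a continuous primitive. The constants of integration give a class in $H^1(M,\mathbf R)$, and this group is zero.

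Several ingredients are borrowed. The positivity of the normal bundle is used as in [Siu]. The topological step comes from [LN], where $M$ is shown to be simply connected. Kähler identities on Levi-flat manifolds were used by Ohsawa and Sibony [O-S] to prove an embedding theorem. The conormal-valued cocycle in Section 3 is the one behind Bott's vanishing theorem [B]. Splitting it amounts to giving the foliation a transverse affine structure. Adachi and Biard [A-B] obtained a nonexistence theorem in Kähler surfaces with such a structure as a hypothesis. What appears to be new here is that this structure exists automatically, in an $L^2$ sense, when $n\ge3$.

In Sections 1–4 we assume that $M$ is a $C^2$ Levi-flat hypersurface in $X=\mathbf P_n$, $n\geq3$, and derive a contradiction. Section 5 gives the changes needed for Theorem 1.

## 1. Plurisubharmonic weights along the leaves

Near each point of $M$ the leaves are the level sets of a real $C^2$ function $t$ on $M$ with $dt\ne0$. If $M$ is $C^3$, and so in the whole range of [Siu], this follows from Frobenius's theorem. If $M$ is only $C^2$, we use the theorem of Barrett and Fornæss [B-F] that the Levi foliation of a $C^m$ Levi-flat hypersurface, $m\geq 2$, is itself $C^m$.

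Choose affine coordinates $\zeta=(z,w)\in\mathbf C^{n-1}\times\mathbf C$ in which the leaf through the given point is locally a graph over $z$. Then $(z,t)$ identifies a neighborhood $U$ in $M$ with the product $B\times I$ of a ball and an interval. On $U$ we have $w=h(z,t)$, where $h$ is $C^2$ and holomorphic in $z$, and $h_t\neq0$. The sets $B\times\{t\}$ are the *plaques*. Cover $M$ by finitely many such charts $(U_\alpha;z_\alpha,t_\alpha)$. On an overlap, $t_\beta$ is locally a $C^2$ function of $t_\alpha$ alone.

Call a function *leafwise smooth* if its derivatives of all orders $\geq 0$ in $z,\bar z$ are continuous in $(z,t)$. By Cauchy's formula, a continuous function which is holomorphic in $z$ is leafwise smooth. Hence the notion does not depend on the chart, and smooth functions on $X$ have leafwise smooth restrictions. We fix a leafwise smooth partition of unity $\{\chi_\alpha\}$ subordinate to $\{U_\alpha\}$.

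The Fubini–Study metric induces on the leaves a Kähler metric with leafwise smooth coefficients, whose volume element we denote by $dV$. The operators $\partial$ and $\bar\partial$ act along the leaves, while $d$ is the full differential on $M$.

LEMMA 1.1 (positivity of the normal bundle). *There are real, leafwise smooth $C^1$ functions $\varphi_\alpha$ on $U_\alpha$, strictly plurisubharmonic on every plaque, such that*

$$\varphi_\beta-\varphi_\alpha=\log\left|\frac{dt_\beta}{dt_\alpha}\right|\quad\text{on }U_\alpha\cap U_\beta.\tag{1.1.1}$$

*Proof.* In a chart consider the $(1,0)$-covector of $X$

$$a=\frac1{h_t}\Big(dw-\sum_{j=1}^{n-1}h_{z_j}\,dz_j\Big)=\sum_{j=1}^n a_j\,d\zeta_j .$$

Its coefficients are $C^1$ and holomorphic in $z$. Its restriction to $TM$ is $dt$, and this property determines it, because $TM$ spans $TX$ over $\mathbf C$. A change of chart therefore multiplies $a$ by $dt_\beta/dt_\alpha$, so $\varphi=\log|a|$ satisfies (1.1.1). By the formula for the Fubini–Study norm of a covector we have, up to an additive constant,

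$$2\varphi=\log(1+|\zeta|^2)+\log\Big(\sum_j|a_j|^2+\Big|\sum_j a_j\zeta_j\Big|^2\Big).$$

On a plaque the first term is strictly plurisubharmonic and the second is plurisubharmonic. □

## 2. Nakano's inequality for the conormal bundle

A *twisted $(p,q)$-form* is a family $s=(s_\alpha)$ of measurable $(p,q)$-forms along the plaques of $U_\alpha$ such that

$$s_\alpha=\frac{dt_\beta}{dt_\alpha}\,s_\beta\quad\text{on }U_\alpha\cap U_\beta .$$

Thus $s_\alpha\otimes dt_\alpha$ is a form along the leaves with values in the conormal bundle. Forms which agree almost everywhere are identified. By (1.1.1), the integrand in

$$\|s\|^2=\int_M|s_\alpha|^2\,e^{\varphi_\alpha}\,dV\,|dt_\alpha|$$

does not depend on $\alpha$. We write $(\cdot,\cdot)$ for the corresponding inner product.

A function or form on a chart is *admissible* if it is smooth on almost every plaque and its derivatives of all orders $\geq0$ in $z,\bar z$ belong to $L^2_{\rm loc}(B\times I)$. A twisted form is admissible if every $s_\alpha$ is. Its norm is then finite, since $M$ is compact. No differentiability in $t$ is required.

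On each plaque let $D=e^{-\varphi}\partial\, e^{\varphi}$, and let $\bar\partial^*$ and $D^*$ be the formal adjoints of $\bar\partial$ and $D$ with respect to $e^\varphi dV$. Along a leaf, a change of chart multiplies $s_\alpha$ and $e^{\varphi_\alpha}$ by locally constant factors. So these four operators act on admissible twisted forms.

LEMMA 2.1. *There is a constant $c>0$ such that every admissible twisted $(p,q)$-form $s$ with $p+q\le1$ satisfies*

$$c\,\|s\|^2\le\|\bar\partial s\|^2+\|\bar\partial^*s\|^2 .$$

*Proof.* On a plaque, the Bochner–Kodaira–Nakano identity [D, Ch. VII, §1] for the trivial line bundle with metric $e^{\varphi}$ is the pointwise identity

$$\bar\partial\bar\partial^*+\bar\partial^*\bar\partial=DD^*+D^*D+\big[-\sqrt{-1}\,\partial\bar\partial\varphi,\Lambda\big],\tag{2.1.1}$$

where $\Lambda$ is contraction with the Kähler form. Let $\lambda_1,\dots,\lambda_{n-1}>0$ be the eigenvalues of $\sqrt{-1}\,\partial\bar\partial\varphi$ at a point. In an orthonormal coframe $\{\theta_j\}$ diagonalizing this form, the last operator in (2.1.1) multiplies $\theta_J\wedge\bar\theta_K$ by

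$$\sum_{j=1}^{n-1}\lambda_j-\sum_{j\in J}\lambda_j-\sum_{j\in K}\lambda_j .$$

For $p+q\le1$ this is a sum of at least $n-2\ge1$ of the eigenvalues. By compactness it has a lower bound $c>0$ on $M$.

It remains to integrate by parts. Let $P$ be $\bar\partial$ or $D$, and let $s,s'$ be admissible twisted forms. The restriction of $\chi_\alpha s$ to each plaque of $U_\alpha$ has compact support. Integrating first over the plaques and then in $t_\alpha$ gives $(P(\chi_\alpha s),s')=(\chi_\alpha s,P^*s')$. Summing over $\alpha$ gives $(Ps,s')=(s,P^*s')$. Therefore (2.1.1) yields

$$\|\bar\partial s\|^2+\|\bar\partial^*s\|^2\ge\|Ds\|^2+\|D^*s\|^2+c\,\|s\|^2.\qquad\square$$

## 3. Construction of a transverse affine structure

PROPOSITION 3.1. *There are real functions $f_\alpha\in L^2_{\rm loc}(I_\alpha)$ of the variable $t_\alpha$ alone such that*

$$f_\alpha\,dt_\alpha-f_\beta\,dt_\beta=d(\varphi_\beta-\varphi_\alpha)\quad\text{almost everywhere on }U_\alpha\cap U_\beta.\tag{3.1.1}$$

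*Proof.* We first allow the $f_\alpha$ to be complex-valued and to depend on $z_\alpha$ as well. By (1.1.1), $\varphi_\beta-\varphi_\alpha$ is locally a $C^1$ function of $t_\alpha$ alone. This has two consequences. First,

$$g_\alpha\,dt_\alpha=\sum_\gamma\chi_\gamma\,d(\varphi_\gamma-\varphi_\alpha)$$

defines a leafwise smooth solution $g=(g_\alpha)$ of (3.1.1). Second, if $f$ is any admissible solution, then $f_\alpha-(dt_\beta/dt_\alpha)f_\beta$ is locally constant along the leaves, so that $\bar\partial f=(\bar\partial f_\alpha)$ and $\partial f=(\partial f_\alpha)$ are admissible twisted forms. We shall find a solution which minimizes $\|\bar\partial f\|$ and show that it is constant on the plaques.

(1) *Minimization.* Let $E$ be the $L^2$ closure of the space of forms $\bar\partial v$, where $v$ is an admissible twisted function. Choose such functions $v^{(\nu)}$ with $\bar\partial v^{(\nu)}$ converging to the orthogonal projection of $\bar\partial g$ onto $E$. By Lemma 2.1 in bidegree $(0,0)$, the $v^{(\nu)}$ converge in $L^2$ to a twisted function $v$. Then $f=g-v$ again solves (3.1.1).

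A test function $u\in C_0^\infty(B_\alpha\times I_\alpha)$ defines, after extension by zero, an admissible twisted function. Since $\bar\partial u\in E$,

$$\int_{U_\alpha}f_\alpha\;\overline{\bar\partial^*\bar\partial u}\;e^{\varphi_\alpha}\,dV\,|dt_\alpha|=\lim_{\nu\to\infty}\big(\bar\partial g-\bar\partial v^{(\nu)},\bar\partial u\big)=0 .\tag{3.1.2}$$

(2) *Regularity along the plaques.* In (3.1.2) take $u=u_1(z)u_2(t)$, with $u_2$ arbitrary and $u_1$ in a countable dense subset of $C_0^\infty(B_\alpha)$. By Fubini's theorem, for almost every $t$ the function $f_\alpha(\cdot,t)$ is locally $L^2$ and is a distribution solution of

$$\bar\partial^*\bar\partial f_\alpha(\cdot,t)=0 .$$

This equation is elliptic, so $f_\alpha(\cdot,t)$ is smooth. For balls $B'\Subset B''\Subset B_\alpha$ and every $r$ we have the interior estimate

$$\|f_\alpha(\cdot,t)\|_{C^r(B')}\le C\,\|f_\alpha(\cdot,t)\|_{L^2(B'')}.$$

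The constant is locally uniform in $t$, because the coefficients of the equation are leafwise smooth. Squaring and integrating in $t$ shows that $f_\alpha$ is admissible.

(3) *Vanishing.* The admissible twisted $(0,1)$-form $\bar\partial f$ is annihilated by $\bar\partial$ and, by (2), by $\bar\partial^*$. Lemma 2.1 gives $\bar\partial f=0$.

Consequently the admissible twisted $(1,0)$-form $\partial f$ satisfies $\bar\partial\partial f=-\partial\bar\partial f=0$. It is annihilated by $\bar\partial^*$ for reasons of type. Lemma 2.1 gives $\partial f=0$.

Thus $f_\alpha$ is constant on almost every plaque, and so is a locally $L^2$ function of $t_\alpha$. Since (3.1.1) has real coefficients and a real right-hand side, we may replace $f$ by its real part. □

## 4. A global plurisubharmonic function on $M$

We use two classical theorems. Every locally Stein domain $\Omega\subsetneq\mathbf P_n$ is Stein (Fujita [F], Takeuchi [T]). Every Stein manifold $\Omega$ of dimension $n$ has $H_j(\Omega,\mathbf R)=0$ for $j>n$ (see Andreotti–Frankel [A-F]).

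LEMMA 4.1 (cf. [LN]). $H^1(M,\mathbf R)=0$.

*Proof.* Since the Levi form of $M$ vanishes, each component of $X-M$ is locally Stein, hence Stein. As $2n-2>n$, Poincaré duality gives

$$H^2_c(X-M,\mathbf R)\cong H_{2n-2}(X-M,\mathbf R)=0.$$

Also $X$ is simply connected. So both outer terms vanish in the exact sequence

$$H^1(X,\mathbf R)\to H^1(M,\mathbf R)\to H^2_c(X-M,\mathbf R).\qquad\square$$

*Proof of the Main Theorem.* Let $F_\alpha$ be an indefinite integral of the function $f_\alpha$ of Proposition 3.1, and put

$$\psi_\alpha=\varphi_\alpha+F_\alpha(t_\alpha).$$

This function is continuous on $U_\alpha$. Near a point of $U_\alpha\cap U_\beta$, the difference $\psi_\alpha-\psi_\beta$ is an absolutely continuous function of $t_\alpha$ alone, and by (3.1.1) its derivative vanishes almost everywhere. The differences are therefore locally constant, and they form a Čech 1-cocycle with values in $\mathbf R$.

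The first Čech cohomology of any open covering injects into $H^1(M,\mathbf R)$, which is zero by Lemma 4.1. Since the $U_\alpha$ are connected, we can add constants to the $\psi_\alpha$ so that they define a single continuous function $\psi$ on $M$.

By compactness $\psi$ has a maximum at some point. On a plaque through that point, $\psi$ differs from $\varphi_\alpha$ by a constant, so it is smooth and strictly plurisubharmonic. But the complex Hessian at a maximum has no positive eigenvalue. This is a contradiction. □

## 5. Remarks on Hermitian symmetric manifolds and on $\mathbf P_2$

*Proof of Theorem 1.* We use the invariant Kähler metric of $X$, and local holomorphic coordinates in place of affine ones. Only two points have to be checked.

The first is Lemma 4.1. The manifold $X$ is simply connected, and by Hirschowitz [H1], [H2] every locally Stein domain $\Omega\subsetneq X$ is Stein. So the proof of the lemma applies unchanged.

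The second is the positivity of $\varphi=\log|a|$. Along a plaque, $a$ is a holomorphic section of the cotangent bundle of $X$. Let $\xi$ be a $(1,0)$-vector tangent to the plaque, and let $e$ be a unit $(1,0)$-vector normal to it. Then

$$2\,\partial\bar\partial\varphi(\xi,\bar\xi)=R(\xi,\bar\xi,e,\bar e)+\frac{|a|^2|\nabla_\xi a|^2-|\langle\nabla_\xi a,a\rangle|^2}{|a|^4}\ \ge\ R(\xi,\bar\xi,e,\bar e)\ \ge\ 0,$$

because $X$ has nonnegative bisectional curvature. Hence $\lambda_1,\dots,\lambda_{n-1}$ are nonnegative, and by hypothesis at most $n-3$ of them vanish. Every sum of $n-2$ of them is therefore positive. This is the only positivity used in Lemma 2.1 and at the maximum point in Section 4. □

The hypothesis $n\ge3$ was used twice: in Lemma 2.1 for forms of degree one, and in Lemma 4.1. The argument does not decide the case of $\mathbf P_2$.
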